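\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\far}{\operatorname{far}}
\newcommand{\near}{\operatorname{near}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\lab}{\operatorname{label}}
\newcommand{\Os}{O^{*}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\SetKwProg{Proc}{Procedure}{}{}
\DontPrintSemicolon

\title{Enumerating Minimal Multicuts in Subquadratic Incremental Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an undirected graph and a collection of terminal pairs, a node (edge) multicut is a set of vertices (edges) that separates each of the pairs.
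We consider the enumeration of all inclusion-wise minimal multicuts.
The known bounds, due to Khachiyan et al.\ (Algorithmica, 2008) for edges and to Kurita and Kobayashi (MFCS 2020) for nodes, are quadratic in the number of outputs.
We improve this dependence for arbitrary graphs and arbitrary terminal pairs.
Up to factors polynomial in the input size, a Las Vegas algorithm produces the first $L$ minimal node or edge multicuts in time $L^{7/4}$ with high probability, and a deterministic algorithm does so in time $L^{9/5}$.
The delays after $i$ outputs are $i^{3/4}$ and $i^{4/5}$, respectively.

We also obtain polynomial delay for minimal node multicuts in every class of graphs with polynomially many minimal separators, and hence for minimal edge multicuts in trees.
\end{abstract}

\section{Introduction}

Let $G_0=(V_0,E_0)$ be an undirected graph and let $B$ be a set of pairs of distinct vertices, called \emph{terminal pairs}.
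We write $T$ for the set of vertices that occur in $B$.
A set $M\subseteq V_0\setminus T$ is a \emph{node multicut} of $(G_0,B)$ if no component of $G_0-M$ contains a terminal pair.
A set $M\subseteq E_0$ with the same property is an \emph{edge multicut}.
Finding a smallest multicut is NP-hard~\cite{Dahlhaus}, and the problem has a central place in approximation and parameterized algorithms; see, for example, \cite{Garg,Marx}.

This paper is about listing all multicuts that are \emph{minimal} under inclusion.
There may be exponentially many of them, so the running time is measured in the number of outputs as well as in $n=|V_0|+|E_0|$.
The notation $\Os(\cdot)$ hides factors polynomial in $n$.
The \emph{delay after $i$ outputs} is the time from the $i$-th output (from the start, if $i=0$) to the next output or to termination.
An algorithm has \emph{polynomial delay} if this time is $\Os(1)$, and it runs in \emph{incremental polynomial time} if this time is polynomial in $n+i$~\cite{Johnson}.

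For one terminal pair, polynomial delay has long been known, both for edges~\cite{Provan,Tsukiyama} and for nodes~\cite{Kloks,Takata}.
For arbitrary $B$, Khachiyan et al.~\cite{Khachiyan} enumerated the minimal edge multicuts in incremental polynomial time.
Kurita and Kobayashi~\cite{KK} extended this to node multicuts, with a bound of $\Os(i)$ for finding a further solution once $i$ solutions are known.
They also achieved polynomial delay for multiway cuts, where $B$ consists of all pairs in $T$.
To our knowledge, $\Os(L^2)$ is the best published bound for producing $L$ minimal multicuts of a general instance, in either version.

The quadratic dependence has a concrete source.
These algorithms traverse a graph on the set of solutions, and this graph can be dense.
For instance, join vertices $a$ and $p$ by $k$ internally disjoint paths of length three, join $p$ and $c$ in the same way, and add a path $p,v,b$.
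For $B=\{\{a,c\},\{b,c\}\}$ there are $2^{k+1}+1$ minimal node multicuts, and $2^k$ of them contain $v$.
For each of the latter, the algorithm of~\cite{KK} goes through all $2^k$ minimal $p$-$c$ separators.

Our main results show that the delay can be made sublinear in the number of outputs.

\begin{theorem}\label{thm:rand}
There is a randomized algorithm that always outputs each minimal node (respectively, edge) multicut of $(G_0,B)$ exactly once.
With probability at least $1-2^{-n}$, its delay after $i$ outputs is $\Os((i+1)^{3/4})$ for all $i$, and so the first $L$ outputs take $\Os(L^{7/4})$ time.
\end{theorem}

\begin{theorem}\label{thm:det}
There is a deterministic algorithm that enumerates the minimal node (respectively, edge) multicuts of $(G_0,B)$ with delay $\Os((i+1)^{4/5})$ after $i$ outputs.
The first $L$ outputs take $\Os(L^{9/5})$ time.
\end{theorem}

Both theorems also hold for the variant in which terminals may be deleted.
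They fall short of polynomial delay, which we neither achieve nor rule out for general instances.
We do reach it when the graph has few minimal separators, with no restriction on $B$.

\begin{theorem}\label{thm:sep}
If $G_0$ has $\sigma$ minimal separators, then the minimal node multicuts of $(G_0,B)$ can be enumerated deterministically with delay $\Os(\sigma+1)$.
\end{theorem}

This gives polynomial delay for chordal, weakly chordal, circle and circular-arc graphs, among others (see~\cite{Fomin} for such classes), and for edge multicuts in trees.
Like those of~\cite{Khachiyan,KK}, our multicut algorithms store the solutions found and may use exponential space.

We start from the same step as~\cite{KK}: put one deleted vertex $t$ back into a known solution, and repair the result with a new separator.
The new idea is to stop the search for this separator early.
A suitably chosen missing set can be recovered in two ways, by putting back either of two vertices $s$ and $t$ of one component.
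The search that puts back $t$ keeps the demands at $s$ separated throughout.
If we abandon a branch of it, we only have to record some set that describes this separation.
We call such a set a \emph{key}.
Given the key, $s$ can be put back without any search.
The main work is to show that a sublinear number of keys, shared among all searches, allows every search to stop after a sublinear number of steps.
Our keys are solutions and intersections of two solutions.

Several of the tools are standard.
We move between separators as in~\cite{Berry,Kloks}.
We treat large sets by hitting sets and small sets exhaustively, as in~\cite{Aingworth}.
The use of pairwise intersections is in the spirit of dependent random choice~\cite{Fox}.
Recognizing large reachability sets by random labels goes back to Cohen~\cite{Cohen}, and the conversion of total time into delay is a buffering argument as in~\cite{Capelli}.

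Section~\ref{sec:keys} reduces the enumeration to the construction of keys.
Sections~\ref{sec:det}, \ref{sec:rand} and~\ref{sec:sep} give three constructions, which prove Theorems~\ref{thm:det}, \ref{thm:rand} and~\ref{thm:sep}, respectively.

\section{Preliminaries}\label{sec:prelim}

We work with the vertices that are kept, rather than those that are deleted.
Let $G$ and $H$ be simple graphs on the same vertex set $V$, where $|V|\le n$.
The edges of $H$ are the demands, and $N_H(s)$ is the set of neighbors of $s$ in $H$.
All other graph notions refer to $G$.
For $X\subseteq V$, we let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=N(X)\cup X$.
A \emph{component} of $X$ is the vertex set of a component of $G[X]$, and $\comp(s,X)$ is the one that contains $s$.
Two sets \emph{touch} if they intersect or an edge of $G$ joins them.
We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.

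A set is \emph{feasible} if each of its components is independent in $H$.
Subsets of feasible sets are feasible.
A \emph{solution} is a maximal feasible set.
For a feasible set $X$, we let $\mu(X)$ be the solution obtained by adding vertices to $X$ greedily in a fixed order.

A \emph{minimal separator} of a graph is an inclusion-wise minimal $u$-$v$ separator for some vertices $u$ and $v$.
In a disconnected graph this includes the empty set.

\begin{proposition}\label{prop:reduction}
Given $(G_0,B)$, in polynomial time we can either conclude that it has no node multicut, or construct a set $F$ and graphs $G,H$ on $V=V_0\setminus(T\cup F)$ such that the minimal node multicuts are exactly the sets $F\cup(V\setminus X)$ with $X$ a solution.
The graph $G$ has at most as many minimal separators as $G_0$.
\end{proposition}

\begin{proof}
If a component of $G_0[T]$ contains a terminal pair, there is no node multicut.
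Otherwise, for $a\in T$, let $R_a$ be the neighborhood in $G_0$ of the component of $G_0[T]$ that contains $a$.
Every multicut contains $F=\bigcup_{\{a,b\}\in B}(R_a\cap R_b)$.
Obtain $G$ from $G_0[V]$ by making each set $R_a\cap V$ a clique.
In $H$, join every vertex of $R_a\cap V$ to every vertex of $R_b\cap V$ for each $\{a,b\}\in B$.

Let $X\subseteq V$.
Two vertices of $X$ are connected in $G[X]$ if and only if they are connected in $G_0[X\cup T]$.
A terminal pair $\{a,b\}$ is connected in the latter graph if and only if some vertex of $R_a\cap X$ is connected there to some vertex of $R_b\cap X$.
Hence $F\cup(V\setminus X)$ is a multicut exactly when $X$ is feasible.

Finally, let $S$ be a minimal $u$-$v$ separator of $G$.
Then $S\cup F$ separates $u$ from $v$ in $G_0$, and $(S-w)\cup F$ does not for any $w\in S$.
So some minimal separator of $G_0$ meets $V$ in exactly $S$.
\end{proof}

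Edge multicuts reduce to node multicuts as in~\cite{KK}: take the line graph and add, for each terminal $a$, a new terminal adjacent to the edges incident with $a$.
If terminals may be deleted, we simply take $G=G_0$ and $H=(V_0,B)$.
In all cases it remains to enumerate the solutions of $(G,H)$.

Two operations are used throughout.
For $X,P\subseteq V$, let
\[
X*P=(X\setminus N(P))\cup P .
\]
For $Y\subseteq V$ and $s\in V$, let $\far_s(Y)$ be the union of the components of $Y$ that meet $N_H(s)$.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item[(a)] If $X$ is feasible and $P$ is connected and independent in $H$, then $X*P$ is feasible. It contains $P$ and every subset of $X$ that does not touch $P$.
\item[(b)] If $\far_s(Z)\subseteq Y$, then $\far_s(Z)\subseteq\far_s(Y)$.
\item[(c)] If $Y$ is feasible and $P\subseteq Y$ is connected with $s\in P$, then $P$ does not touch $\far_s(Y)$.
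\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the set $P$ is a component of $X*P$, and the other components are connected subsets of $X$.
In (b), each component of $\far_s(Z)$ is a connected subset of $Y$ that meets $N_H(s)$.
In (c), the set $P$ lies in $\comp(s,Y)$, which avoids $N_H(s)$.
\end{proof}

Families of subsets of $V$ are stored in tries, so insertion and lookup take $\Os(1)$ time.
We use the greedy hitting set algorithm~\cite{Lovasz} in the following form.

\begin{lemma}\label{lem:hitting}
Given $m\le 2^{O(n)}$ sets of size $q\ge 1$ in a ground set of at most $L$ solutions, where $q\le L$, we can find $\Os(L/q)$ solutions that meet all the sets in time $\Os(L+mq)$.
\end{lemma}

\begin{proof}
Repeatedly choose an element that lies in the largest number of sets not yet met.
It lies in at least a $q/L$ fraction of them, so $O((L/q)\log(m+1))$ steps suffice.
Incidence lists and a priority queue give the time bound.
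\end{proof}

A \emph{listing algorithm} receives a \emph{budget} $L$ with $2\le L\le 2^{n+1}$.
It returns $L$ distinct solutions, or all solutions if there are fewer than $L$.

\begin{lemma}\label{lem:delay}
Let $c\ge1$ be a constant and let $\tau\ge1$ be known.
A listing algorithm yields an enumeration algorithm that runs it at most $n+1$ times.
If each run, with budget $L$, takes at most $\tau L^c$ steps, then the delay after $i$ outputs is $\Os(\tau(i+1)^{c-1})$.
\end{lemma}

\begin{proof}
Use the budgets $L=2,4,8,\ldots$ in turn.
Append each returned solution to a queue unless it was appended before.
We count this work as part of the run, which increases $\tau$ by at most a polynomial factor.
If a run returns fewer than $L$ solutions, output the rest of the queue and stop.
Otherwise, output from the queue until the total number of outputs is $L/2$.

When a run with $L\ge4$ begins, $L/4$ solutions have been output and at least $L/4$ are waiting.
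During the run, output one of them after every $4\tau L^{c-1}$ steps, at most $L/4$ times.
These outputs last until the run ends, and the bound follows since $i\ge L/4$.
\end{proof}

\section{Enumeration of minimal multicuts by keys}\label{sec:keys}

In this section we describe the part of the listing algorithm that is common to all three theorems.
Fix a budget $L$.
The algorithm keeps a \emph{pool} $\cS$ of solutions, initially $\{\mu(\emptyset)\}$.
We adopt the following convention: \emph{every solution computed by $\mu$, at any point, is added to $\cS$, and the algorithm stops and returns $\cS$ as soon as $|\cS|=L$.}
Thus fewer than $L$ distinct solutions have been seen while it is running.

A family \emph{covers} a set $U$ if one of its members contains $U$.
The \emph{type} of $U$ is the pair $(r,|U|)$, where $r$ is the number of components of $U$.
Types are ordered lexicographically.
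The algorithm has one \emph{round} for each type $(r,m)$ with $1\le r\le m\le|V|$, in increasing order.
It maintains the invariant that, when a round begins, $\cS$ covers all feasible sets of smaller type.
After the last round $\cS$ covers all feasible sets, so it contains every solution and is returned.

Fix a round, and let $\cX$ be the pool at its beginning.
A feasible set is \emph{critical} if it has the type of this round and $\cX$ does not cover it.
The round has to cover all critical sets.

A \emph{task} is a triple $\rho=(X,s,t)$ with $X\in\cX$, $s\in X$ and $t\in V\setminus X$ such that $s$ belongs to
\[
P_\rho=\comp\bigl(t,\;(\comp(s,X)+t)\setminus N_H(t)\bigr).
\]
The set $P_\rho$ is connected and independent in $H$.
We also put
\[
C_\rho=\far_s\bigl(X\setminus N[P_\rho]\bigr).
\]
There are at most $n^2L$ tasks.
Informally, the task puts $t$ back into the component of $s$, the new component is to be chosen inside $P_\rho$, and $C_\rho$ has to stay apart from it because of the demands at $s$.

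A \emph{pivot} of $U$ is a triple $(A,s,t)$, where $A$ is a component of $U$ and $s,t$ are distinct vertices of $A$ such that $A-s$ and $A-t$ are connected.
Every component with at least two vertices has a pivot, given by two leaves of a spanning tree.
If $(A,s,t)$ is a pivot, then so is $(A,t,s)$.

\begin{lemma}\label{lem:task}
Let $(A,s,t)$ be a pivot of a critical set $U$.
There is a task $\rho=(X,s,t)$ with $U-t\subseteq X$ and $A\subseteq P_\rho$ that has the following properties.
\begin{enumerate}
\item[(a)] $\far_s(U)\subseteq C_\rho$.
\item[(b)] If $P$ is connected, $A\subseteq P\subseteq P_\rho$, and $P$ does not touch $\far_t(U)$, then $U\subseteq X*P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $U-t$ has as many components as $U$ and fewer vertices, so some $X\in\cX$ contains it.
As $U$ is critical, $t\notin X$.
Let $K=\comp(s,X)$.
Then $A-t\subseteq K$ and $A\cap N_H(t)=\emptyset$.
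Hence $\rho=(X,s,t)$ is a task and $A\subseteq P_\rho$.

(a) Let $D$ be a component of $U$ that meets $N_H(s)$.
Then $D\ne A$, so $D\subseteq X$ and $D$ does not touch $t$.
Since $D\subseteq\far_s(X)$, it does not touch $K$ either.
Thus $D\subseteq X\setminus N[P_\rho]$, and therefore $D\subseteq C_\rho$.

(b) It is enough to show that no component of $U$ other than $A$ touches $P$.
Let $D$ be such a component.
It does not touch $t$, so it touches $P-t\subseteq K$.
Being a connected subset of $X$, it lies in $K$.
By the assumption on $P$, it avoids $N_H(t)$.
It follows that the component of $U\cup P$ containing $P$ lies in $(K+t)\setminus N_H(t)$, which is independent in $H$.
All other components of $U\cup P$ are components of $U$, so $U\cup P$ is feasible.
If such a $D$ exists, then $U\cup P$ has fewer components than $U$.
The invariant then says that $\cX$ covers $U\cup P$, although $U$ is critical.
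This is a contradiction.
\end{proof}

A set $Z\subseteq V$ is a \emph{key} for $U$ if, for some pivot $(A,s,t)$ of $U$,
\[
\far_s(U)\subseteq Z\qquad\text{and}\qquad \far_s(Z)\text{ does not touch }A .
\]
Algorithm~\ref{alg:round} describes a round.
It calls a procedure \texttt{Keys}, which may add solutions to the pool and returns a family $\cK$ of vertex sets.
We call this procedure \emph{correct} if, on return, every critical set without a one-vertex component is covered by $\cS$ or has a key in $\cK$.

\begin{algorithm}[t]
\caption{One round. Each value of $\mu$ is added to the pool $\cS$.}\label{alg:round}
$\cX\gets\cS$\;
\lForEach{$X\in\cX$ and $t\in V$}{compute $\mu(X*\{t\})$\label{line:single}}
$\cK\gets\texttt{Keys}()$\;
\ForEach{task $\rho=(X,t,s)$ and $Z\in\cK$ with $s\notin N[\far_s(Z)]$}{
  $P\gets\comp\bigl(s,\,P_\rho\setminus N[\far_s(Z)]\bigr)$\;
  compute $\mu(X*P)$\;
}
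\end{algorithm}

\begin{lemma}\label{lem:round}
If \texttt{Keys} is correct, then $\cS$ covers every critical set at the end of Algorithm~\ref{alg:round}.
Apart from the call to \texttt{Keys}, the round takes $\Os(L(|\cK|+1))$ time.
\end{lemma}

\begin{proof}
All sets passed to $\mu$ are feasible by Lemma~\ref{lem:basic}(a), and the time bound is clear.
Let $U$ be critical.
If $\{t\}$ is a component of $U$, then some $X\in\cX$ contains $U-t$, and $U\subseteq X*\{t\}$.

Otherwise we may assume that some $Z\in\cK$ is a key for $U$, with pivot $(A,s,t)$.
Apply Lemma~\ref{lem:task} to the reversed pivot $(A,t,s)$, and let $\rho=(X,t,s)$ be the resulting task.
As $A\subseteq P_\rho$ and $A$ does not touch $\far_s(Z)$, the algorithm processes $\rho$ and $Z$, and its set $P$ contains $A$.
This set does not touch $\far_s(Z)$, which contains $\far_s(U)$ by Lemma~\ref{lem:basic}(b).
Lemma~\ref{lem:task}(b) gives $U\subseteq X*P$.
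\end{proof}

\section{Deterministic subquadratic enumeration of minimal multicuts}\label{sec:det}

In this section we construct $\Os(L^{4/5})$ keys per round.
We first define a search for each task.
We then give two ways of finding a key for a branch of this search, and finally combine them.

\subsection*{The search for one task}

Fix a task $\rho=(X,s,t)$.
Its \emph{states} are certain connected sets $P$ with $\{s,t\}\subseteq P\subseteq P_\rho$, generated as follows.
The set $P_\rho$ is a state.
For a state $P$, let
\[
Q(P)=\far_t\bigl(X\setminus N[P]\bigr).
\]
A vertex $v\in X\cap N(P)$ is \emph{eligible} if it belongs to $N_H(t)$ or has a neighbor in $Q(P)$.
If $v$ is eligible and one component of $P\setminus N(v)$ contains both $s$ and $t$, then this component is a state, called a \emph{child} of $P$.
A state has at most $n$ children, and all of them are proper subsets of it.
The \emph{witness} of a state $P$ is the solution
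\[
Y_P=\mu(X*P).
\]

\begin{lemma}\label{lem:witness}
Every state $P$ satisfies $P\cup C_\rho\subseteq Y_P$ and $P=\comp(s,Y_P\cap P_\rho)$.
In particular, distinct states of one task have distinct witnesses.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a), the witness contains $P$, $C_\rho$ and $Q(P)$.
We claim that every vertex of $P_\rho\cap N(P)$ has a neighbor in $Q(P)$.
For $P=P_\rho$ there is no such vertex.
Suppose that the claim holds for $P$, and let $P'$ be the child given by $v$.
The set $Q(P)+v$ lies in $X\setminus N[P']$, and each of its components meets $N_H(t)$.
Hence $Q(P)+v\subseteq Q(P')$.
Now let $u\in P_\rho\cap N(P')$.
If $u\notin P$, then $u\in N(P)$, so $u$ has a neighbor in $Q(P)$.
If $u\in P$, then $u$ is adjacent to $v$, because $P'$ is a component of $P\setminus N(v)$.
This proves the claim.

If $Y_P$ contained a vertex of $P_\rho\cap N(P)$, that vertex would connect $t$ to $N_H(t)$ through $P$ and $Q(P)$.
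As $Y_P$ is feasible, it contains no such vertex.
So $P$ is a component of $Y_P\cap P_\rho$.
\end{proof}

A \emph{search} for $\rho$ starts by visiting $P_\rho$.
For each visited state it computes the witness, and then either \emph{expands} or \emph{drops} the state.
Expanding a state schedules a visit to each child that has not been scheduled before.
The search is \emph{complete} when no scheduled state remains.
A search that expands $e$ states visits at most $1+ne$ states.

We say that $Z\subseteq V$ \emph{serves} the state $P$ if $C_\rho\subseteq Z$ and $\far_s(Z)$ does not touch $P$.

\begin{lemma}\label{lem:search}
Suppose that \texttt{Keys} performs a complete search for every task, and that each state dropped in these searches is served by a member of the returned family $\cK$.
Then \texttt{Keys} is correct.
\end{lemma}

\begin{proof}
Let $U$ be a critical set without a one-vertex component.
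Take a pivot $(A,s,t)$ and the task $\rho=(X,s,t)$ of Lemma~\ref{lem:task}.
Among the states visited in the complete search for $\rho$, let $P$ be a smallest one containing $A$.
It exists because $A\subseteq P_\rho$.

If $P$ does not touch $\far_t(U)$, then $U\subseteq Y_P$ by Lemma~\ref{lem:task}(b), and the pool covers $U$.
Otherwise, take a shortest path in $G[U]$ from $N_H(t)$ to $N[P]$, and let $v$ be its last vertex.
The path lies in a component of $U$ other than $A$, and hence in $X$.
If it has just one vertex, then $v\in N_H(t)$, so $v\notin P$.
If it is longer, all its earlier vertices lie in $Q(P)$, so $v$ has a neighbor in $Q(P)$ and again $v\notin P$.
In both cases $v$ is eligible.
Since $v$ does not touch $A$, it gives a child of $P$ that contains $A$.
By the choice of $P$ this child was not visited, so $P$ was dropped.

Let $Z\in\cK$ serve $P$.
Then $\far_s(U)\subseteq C_\rho\subseteq Z$ by Lemma~\ref{lem:task}(a), and $\far_s(Z)$ does not touch $A\subseteq P$.
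Thus $Z$ is a key for $U$.
\end{proof}

\subsection*{Two ways to serve a state}

We keep the task $\rho=(X,s,t)$ fixed.
A solution $Y$ is \emph{admissible} if $C_\rho+s\subseteq Y$.
All witnesses are admissible.
For an admissible $Y$, let $\near(Y)=\comp(s,Y\cap P_\rho)$.
For $v\in P_\rho\cap N(\near(Y))$, the \emph{lift} of $Y$ at $v$ is
\[
Y^v=\mu\bigl(Y*(\near(Y)+v)\bigr).
\]
The set $\near(Y)+v$ is a connected subset of $P_\rho$, so it is independent in $H$ and does not touch $C_\rho$.
By Lemma~\ref{lem:basic}(a), the lift is defined and admissible, and $\near(Y^v)\supseteq\near(Y)+v$.
In particular, a sequence of lifts has length less than $n$.
Let $\Up_\rho(Y)$ be the set of solutions reachable from $Y$ by zero or more lifts.

\begin{lemma}\label{lem:up}
Every member of $\Up_\rho(Y_P)$ serves the state $P$.
\end{lemma}

\begin{proof}
Such a solution contains $C_\rho$ and $\near(Y_P)=P$.
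Apply Lemma~\ref{lem:basic}(c).
\end{proof}

A state is therefore easy to serve if $\Up_\rho(Y_P)$ is large.
We next show how to profit from a single admissible $Y$ for which $\Up_\rho(Y)$ is small.
It divides \emph{all} states of the task into few classes, and each class can be served by one set.

For an admissible $Y$ and a state $P$, define $\lab(Y,P)\in\Up_\rho(Y)$ as follows.
Start with $W=Y$.
While $P\not\subseteq\near(W)$, replace $W$ by $W^v$, where $v$ is the first vertex of $P\cap N(\near(W))$.
Such a vertex exists because $P$ is connected and contains $s$.
The label is the final value of $W$.
It contains $P$ and is computed in $\Os(1)$ time.

\begin{lemma}\label{lem:collision}
Let $Y$ be admissible, and let $P$ and $P'$ be states with $\lab(Y,P)=\lab(Y,P')$.
Then $Y\cap Y_P$ serves $P'$.
\end{lemma}

\begin{proof}
Both $Y$ and $Y_P$ contain $C_\rho$.
Let $R=\far_s(Y\cap Y_P)$.
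We have to show that $R$ does not touch $P'$.
By Lemma~\ref{lem:basic}(b) and (c), the following holds.
\begin{quote}
$(\dagger)$ If a feasible set $W$ contains $R$, then $R$ touches no connected subset of $W$ that contains $s$.
\end{quote}
Taking $W=Y_P$ shows that $R$ does not touch $P$.

Now follow the computation of $\lab(Y,P)$.
At the start, $R\subseteq W=Y$.
Suppose that $R\subseteq W$ and that $W$ is lifted at $v\in P$.
The set $R$ does not touch $v$, and by $(\dagger)$ it does not touch $\near(W)$.
So $R\subseteq W^v$ by Lemma~\ref{lem:basic}(a).
Consequently $R\subseteq\lab(Y,P)$.
This solution equals $\lab(Y,P')$ and thus contains $P'$.
One more application of $(\dagger)$ finishes the proof.
\end{proof}

The set $Y\cap Y_P$ depends only on two solutions, and not on the task.
This is what allows many tasks to share it.

\subsection*{Choosing the keys}

The procedure \texttt{Keys} has integer parameters $1\le\Delta,d,q\le L$ and makes two passes over the tasks.
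The first pass produces a family $\cK_0$ of solutions and puts every task $\rho$ into one of two groups.
\begin{itemize}
\item The task is \emph{settled}: a complete search has been performed, and $\cK_0$ contains a set serving each dropped state.
\item The task is \emph{deferred}: we have a set $\cD_\rho$ of $d$ solutions that are admissible for $\rho$.
\end{itemize}
We call the outcome \emph{good} if $|\cK_0|=\Os(L/\Delta)$ and $|\Up_\rho(Y)|<\Delta$ for every deferred task $\rho$ and every $Y\in\cD_\rho$.

\begin{lemma}\label{lem:first}
A first pass with a good outcome can be performed deterministically in time $\Os(Ld\Delta)$.
\end{lemma}

\begin{proof}
For each task, start a search with $\cD_\rho=\emptyset$.
When visiting $P$, explore $\Up_\rho(Y_P)$ by breadth-first search until it is exhausted or $\Delta$ members have been found.
This takes $\Os(\Delta)$ time.
If $\Delta$ members are found, record them as a set and drop $P$.
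Otherwise, add $Y_P$ to $\cD_\rho$ and expand $P$.
Interrupt the search and defer the task as soon as $|\cD_\rho|=d$.
By Lemma~\ref{lem:witness}, at most $d$ states are expanded, so each task takes $\Os(d\Delta)$ time.

All recorded sets lie in the pool.
Let $\cK_0$ be the hitting set for them given by Lemma~\ref{lem:hitting}.
By Lemma~\ref{lem:up}, every task that was not deferred is settled.
\end{proof}

The second pass, shown in Algorithm~\ref{alg:second}, searches the deferred tasks again from the beginning.

\begin{algorithm}[t]
\caption{The second pass of \texttt{Keys}. Hitting sets are computed by Lemma~\ref{lem:hitting}.}\label{alg:second}
$\cK_1\gets$ a hitting set for the sets $\cD_\rho$ of all deferred tasks\;
\ForEach{deferred task $\rho$}{
  choose $Y\in\cK_1\cap\cD_\rho$\;
  \ForEach{state $P$ visited in a complete search for $\rho$}{
    $\beta\gets$ the bucket with index $(\rho,\lab(Y,P))$, created empty if it is new\;
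    \leIf{$|\beta|<q$}{add $Y_P$ to $\beta$ and expand $P$}{drop $P$}
  }
}
$\cK_2\gets$ a hitting set for all buckets of size $q$\;
\Return $\cK=\cK_0\cup\{Y_1\cap Y_2: Y_1\in\cK_1,\ Y_2\in\cK_2\}$\;
\end{algorithm}

\begin{lemma}\label{lem:second}
Any first pass followed by Algorithm~\ref{alg:second} is a correct procedure \texttt{Keys}.
If the outcome of the first pass is good, then the round, excluding the first pass, takes time
\[
\Os\!\left(L\Bigl(q\Delta+\frac{L}{\Delta}+\frac{L^2}{dq}\Bigr)\right).
\]
\end{lemma}

\begin{proof}
Suppose that Algorithm~\ref{alg:second} drops a state $P'$ of a task $\rho$, for which it has chosen $Y\in\cK_1$.
The bucket of $P'$ has size $q$, so it contains a member of $\cK_2$.
This member is the witness $Y_P$ of a state $P$ of $\rho$ with $\lab(Y,P)=\lab(Y,P')$.
By Lemma~\ref{lem:collision}, the set $Y\cap Y_P\in\cK$ serves $P'$.
The dropped states of settled tasks are served by members of $\cK_0$.
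Hence Lemma~\ref{lem:search} gives correctness.

Now assume that the outcome is good.
All labels of a deferred task lie in $\Up_\rho(Y)$, so the task has fewer than $\Delta$ buckets.
By Lemma~\ref{lem:witness}, each expansion adds a new element to a bucket.
Thus at most $q\Delta$ states are expanded per task, and the searches take $\Os(Lq\Delta)$ time in total.
Lemma~\ref{lem:hitting} gives $|\cK_1|=\Os(L/d)$ and $|\cK_2|=\Os(L/q)$.
Computing $\cK_2$ takes $\Os(Lq\Delta)$ time.
The time for computing $\cK_1$ is $\Os(Ld)$; we charge it to the first pass, whose bounds in Lemmas~\ref{lem:first} and~\ref{lem:firstrand} absorb it.
Finally, $|\cK|=\Os(L/\Delta+L^2/(dq))$, and Lemma~\ref{lem:round} bounds the rest of the round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\Delta=\lceil L^{1/5}\rceil$ and $d=q=\lceil L^{3/5}\rceil$.
Each of $d\Delta$, $q\Delta$, $L/\Delta$ and $L^2/(dq)$ is then $O(L^{4/5})$.
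By Lemmas~\ref{lem:round}, \ref{lem:first} and~\ref{lem:second}, each of the at most $n^2$ rounds maintains the invariant and takes $\Os(L^{9/5})$ time.
We thus have a listing algorithm with this running time.
Proposition~\ref{prop:reduction} and Lemma~\ref{lem:delay} complete the proof.
\end{proof}

\section{Randomized subquadratic enumeration of minimal multicuts}\label{sec:rand}

The first pass of Lemma~\ref{lem:first} spends $\Os(\Delta)$ time on each state to decide whether $\Up_\rho(Y_P)$ is large.
In this section we reduce this to $\Os(1)$ amortized time by choosing the hitting set in advance, at random.

\begin{lemma}\label{lem:firstrand}
There is a randomized first pass that always takes $\Os(Ld)$ time and has a good outcome with probability at least $1-2e^{-10n}$.
\end{lemma}

\begin{proof}
Let $p$ be the smallest number of the form $2^{-j}$, $j\ge0$, with $p\ge\min\{1,30n/\Delta\}$.
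\emph{Mark} each solution independently with probability $p$.
The marks are common to all tasks and are drawn afresh in each round.
The algorithm draws the mark of a solution when it first needs it, and stores the result.

Start with $\cK_0=\emptyset$.
For each task $\rho$, run a search with $\cD_\rho=\emptyset$.
When visiting $P$, call $\texttt{Test}(Y_P)$ from Algorithm~\ref{alg:test}.
Drop $P$ if the answer is true, and expand it otherwise.
Interrupt the search, together with all pending calls, and defer the task as soon as $|\cD_\rho|=d$.

\begin{algorithm}[t]
\caption{Looking for a marked solution in $\Up_\rho(Y)$.}\label{alg:test}
\Proc{$\texttt{Test}(Y)$}{
  \lIf{$Y$ is marked}{add $Y$ to $\cK_0$ and \Return true}
  \lIf{$Y\in\cD_\rho$}{\Return false}
  \ForEach{$v\in P_\rho\cap N(\near(Y))$}{
    \lIf{$\texttt{Test}(Y^v)$}{\Return true}
  }
  add $Y$ to $\cD_\rho$ and \Return false\;
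}
\end{algorithm}

If $\texttt{Test}(Y)$ returns true, then $\cK_0$ meets $\Up_\rho(Y)$.
By Lemma~\ref{lem:up}, every task that is not deferred is therefore settled.
Every $Y\in\cD_\rho$ is admissible, and induction on the order of insertion shows that $\Up_\rho(Y)$ contains no marked solution.

Next we count the calls made for one task.
Expanded states have distinct witnesses, all in $\cD_\rho$, so there are at most $1+nd$ top-level calls.
Within one of them, the calls that return true or are interrupted form a single chain of lifts, which has at most $n$ members.
Any other call that reaches the loop inserts a new element into $\cD_\rho$.
Indeed, its argument is not in $\cD_\rho$ when the loop starts, and the calls below it have strictly larger sets $\near(\cdot)$.
There are at most $d$ calls of this kind.
So $O(n^2d)$ calls reach the loop, and each makes at most $n$ calls directly.
The whole pass takes $\Os(Ld)$ time.

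It remains to bound the probability of an outcome that is not good.
If $p=1$, no task is deferred and $|\cK_0|\le L=O(nL/\Delta)$.
Suppose that $p<1$, so that $p\Delta\ge30n$.
The tasks are fixed before the marks are drawn.
There are at most $n^24^n$ pairs consisting of a task $\rho$ and an admissible solution $Y$.
The probability that one of them has $|\Up_\rho(Y)|\ge\Delta$ with no marked member is at most
\[
n^24^n(1-p)^\Delta\le n^24^ne^{-30n}\le e^{-10n}.
\]
The algorithm draws at most $L$ marks, since it only inspects solutions in the pool.
By the Chernoff bound, more than $2pL$ of the first $L$ draws succeed with probability at most $e^{-pL/3}\le e^{-10n}$.
If neither event occurs, then $|\cK_0|\le 2pL=O(nL/\Delta)$ and the outcome is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Use the first pass of Lemma~\ref{lem:firstrand} with
\[
\Delta=\lceil L^{1/4}\rceil,\qquad d=\lceil L^{3/4}\rceil,\qquad q=\lceil L^{1/2}\rceil .
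\]
By Lemmas~\ref{lem:round} and~\ref{lem:second}, the listing algorithm is correct for every choice of marks.
Each of $d$, $q\Delta$, $L/\Delta$ and $L^2/(dq)$ is $O(L^{3/4})$, so a round with a good outcome takes $\Os(L^{7/4})$ time.
The enumeration algorithm of Lemma~\ref{lem:delay} performs at most $n^2(n+1)$ rounds altogether.
The probability that some outcome is not good is at most $2n^2(n+1)e^{-10n}\le2^{-n}$.
If all are good, Lemma~\ref{lem:delay} gives the claimed delay.
\end{proof}

\section{Polynomial delay enumeration for graphs with few minimal separators}\label{sec:sep}

So far the keys were built from solutions.
In this section we show that they can also be read off from $G$ alone.
A component $D$ of $G-S$ is \emph{full} if $N(D)=S$.
If $S$ is a minimal $u$-$v$ separator, then the components containing $u$ and $v$ are both full.

\begin{lemma}\label{lem:leaf}
Let $U\subseteq V$ have at least two components.
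Then there are a minimal separator $S$ of $G$ disjoint from $U$ and a component $D$ of $G-S$ such that $D\cap U$ is a component of $U$.
\end{lemma}

\begin{proof}
Consider the pairs $(S,D)$ in which $S$ is a minimal separator disjoint from $U$ and $D$ is a full component of $G-S$ that meets $U$.
Such a pair exists, since $V\setminus U$ separates vertices in different components of $U$.
Choose one with $|D|$ minimum.
The set $D\cap U$ is a union of components of $U$.

Suppose that $u,v\in D\cap U$ lie in different components of $U$.
The set $S\cup(D\setminus U)$ separates them, so it contains a minimal $u$-$v$ separator $S'$.
Let $D_0\ne D$ be another full component of $G-S$.
It is connected and avoids $S'$.
By symmetry, we may assume that the component $D'$ of $G-S'$ containing $u$ is disjoint from $D_0$.
Every vertex of $S$ has a neighbor in $D_0$, so $D'$ avoids $S$.
Hence $D'\subseteq D-v$, and the pair $(S',D')$ contradicts our choice.
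\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
By Proposition~\ref{prop:reduction}, the graph $G$ has at most $\sigma$ minimal separators.
The minimal separators of a connected graph with at most $n$ vertices can be listed in $O(n^3)$ time per separator~\cite{Berry}.
Applying this to each component, and adding the empty set if $G$ is disconnected, we list those of $G$ in time $\Os(\sigma+1)$.
In every round, let \texttt{Keys} return
\[
\cK=\{\emptyset\}\cup\{V\setminus(S\cup D): S\text{ a minimal separator},\ D\text{ a component of }G-S\}.
\]

Let $U$ be a critical set without a one-vertex component.
If $U$ is connected, then $\far_s(U)=\emptyset$ for all $s\in U$, and $\emptyset$ is a key.
Otherwise, take $S$ and $D$ from Lemma~\ref{lem:leaf} and a pivot $(A,s,t)$ with $A=D\cap U$.
The set $Z=V\setminus(S\cup D)$ contains $U\setminus A\supseteq\far_s(U)$ and does not touch $A$, so it is a key.
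Thus \texttt{Keys} is correct.
By Lemma~\ref{lem:round}, the listing algorithm takes $\Os((\sigma+1)L)$ time, and Lemma~\ref{lem:delay} applies with $c=1$.
\end{proof}

If $G_0$ is a tree, the reduction from edge multicuts in Section~\ref{sec:prelim} produces a chordal graph, which has $O(n)$ minimal separators.
So the minimal edge multicuts of a tree can be enumerated with polynomial delay.

For general graphs, Theorem~\ref{thm:rand} lowers the exponent of $L$ from $2$ to $7/4$.
By Lemma~\ref{lem:delay}, a deterministic listing algorithm with exponent $1$ would give polynomial delay.
Whether such an algorithm exists remains open, even for edge multicuts.

\end{document}
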